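# Recognizing structured and decorated cospans

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a double category of decorated cospans is equivalent to one of structured cospans, and conversely. This answers questions of Baez, Courser and Vasilakopoulou and a challenge posed by Baez. Open dynamical systems, the standard example thought to need decorations, turn out to be structured cospans in a category with pushouts. Open Petri nets with rates do not. The proof rests on a representation theorem: a symmetric monoidal equipment satisfying the Frobenius law is determined by its bifibration of systems with one interface. From it we also derive a universal property of decorated cospans and intrinsic characterizations of both constructions.

## 1. Introduction

There are two standard constructions of double categories of open systems.

* Let $\mathsf A$ have finite colimits and let $F:(\mathsf A,+)\to(\mathbf{Cat},\times)$ be a symmetric lax monoidal pseudofunctor. Equivalently, we are given a symmetric monoidal opfibration $p:\int F\to\mathsf A$ [MV]. The loose arrows of the **decorated** double category $F\mathbb{C}\mathrm{sp}$ are cospans $a\to m\leftarrow b$ with an object of $F(m)$ [F, BCV].
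* Let $L:\mathsf A\to\mathsf X$ be any functor into a category with pushouts. The loose arrows of the **structured** double category ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ are cospans $La\to x\leftarrow Lb$ [BC, Theorem 2.3]. We call it **cocartesian** if $\mathsf A$ has finite coproducts, $\mathsf X$ has finite colimits and $L$ preserves finite coproducts. It is then symmetric monoidal under coproducts [C].

### Previous results

Baez, Courser and Vasilakopoulou proved that $F\mathbb{C}\mathrm{sp}$ is structured if the fibres of $F$ have finite colimits, preserved by reindexing, and their induced tensor product is the coproduct [BCV, Theorem 4.1]. They sketched a sufficient condition for the converse, and asked what happens for presheaf categories [BCV, §7]. Baez later posed the problem of finding necessary and sufficient conditions in either direction [B, Challenge 3.6]. He also called for a theory of "hypergraph double categories" containing both constructions.

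For ordinary categories, such a theory is due to Fong and Spivak [FS]. For double categories:

* Shulman constructs symmetric monoidal equipments from Beck–Chevalley bifibrations [S]; see also [PS].
* Nasu [Na] proves a converse for *cartesian* equipments, using the Frobenius axiom of Walters and Wood [WW].
* Patterson [P] shows that structured cospans form cocartesian equipments under the usual colimit hypotheses. The dual of Nasu's theorem therefore covers them, but it does not cover general decorated cospans.
* The papers [LM, LMP] study systems as modules over double categories of wiring diagrams.

### The comparison theorem

Let $\mathsf Y$ have finite colimits and let $\Gamma:\mathsf Y\to\mathsf{Ab}$ be a functor. Its category of elements $\int\Gamma$ is symmetric monoidal under
$$(y,g)\otimes(y',g')=(y+y',\,g+g'),$$
where $g,g'$ are pushed forward along the injections. Thus $\Gamma$ is a decoration functor. A symmetric monoidal category has **abelian type** if it is symmetric monoidally equivalent to some $\int\Gamma$.

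A **translation structure** on a category $\mathsf X$ at an object $o$ assigns to all $p,q:o\to x$ an arrow $t_{p,q}:x\to x$, such that

* **(T1)** $\varphi\, t_{p,q}=t_{\varphi p,\varphi q}\,\varphi$ for every $\varphi:x\to x'$;
* **(T2)** $t_{p,p}=1$ and $t_{q,r}\,t_{p,q}=t_{p,r}$;
* **(T3)** $t_{p,q}\,r=t_{p,r}\,q$.

If $o$ is initial, the identities form such a structure.

**Theorem A.** *Here equivalences are equivalences of double categories. They need not respect tensor products or apexes.*

1. *$F\mathbb{C}\mathrm{sp}$ is equivalent to a structured double category if and only if $\int F$ has abelian type. It is equivalent to a cocartesian one if and only if $\int F$ has finite colimits and its tensor product is the coproduct.*
2. *${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ is equivalent to a decorated double category if and only if all of the following hold:*
   * *$\mathsf A$ has an initial object $0$, and $\mathsf X$ has a translation structure at $L0$;*
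   * *the induced functor $L':\mathsf A\to L0/\mathsf X$ is fully faithful;*
   * *$L'$ has a right adjoint that preserves pushouts of spans $y\leftarrow L'a\to y'$.*

Section 6 applies this to dynamical systems, Petri nets and presheaves.

### The structure theorems

Theorem A follows from four general results, whose terms are fully defined in Section 2. Briefly, a **Frobenius equipment** is a symmetric monoidal equipment whose tight category is cocartesian and whose codiagonals satisfy the Frobenius law. It is **exact** if its tight category has finite colimits and all pushouts satisfy the Beck–Chevalley condition. A **system** is a loose arrow $a\nrightarrow0$. Systems form a bifibration $\mathrm{Sys}(\mathbb D)\to\mathsf A$.

**Theorem B (representation).** *Let $\mathsf A$ have finite coproducts. Then $\mathrm{Sys}$ is a biequivalence from Frobenius equipments over $\mathsf A$ to Frobenius bifibrations over $\mathsf A$. It restricts to a biequivalence between the exact ones.*

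**Theorem C (universal property).** *Let $\mathbb E$ be a symmetric monoidal equipment and $H:\mathsf A\to\mathbb E_0$ a strong symmetric monoidal functor. A symmetric monoidal double functor $F\mathbb{C}\mathrm{sp}\to\mathbb E$ with tight part $H$ can exist only if $H$ sends pushouts to exact squares. If it does, the category of such double functors is equivalent to the category of strong symmetric monoidal functors $\int F\to\mathrm{Sys}(H^*\mathbb E)$ over $\mathsf A$ that preserve cocartesian arrows.*

Call a system $x$ **exposed** if every cartesian arrow of systems $c'\to c$ induces a bijection $\mathrm{Hom}(c,x)\to\mathrm{Hom}(c',x)$. Intuitively, $x$ has no hidden variables.

**Theorem D (recognition of decorated cospans).** *A symmetric monoidal double category is symmetric monoidally equivalent to some $F\mathbb{C}\mathrm{sp}$ if and only if:*

1. *it is an exact Frobenius equipment;*
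2. *every system has a cartesian arrow to an exposed system;*
3. *exposed systems include the unit and are closed under $\otimes$ and pushforward.*

*Then $F$ is determined up to equivalence: $\int F$ is the category of exposed systems.*

**Theorem E (recognition of structured cospans).** *A Frobenius equipment $\mathbb D$ is equivalent, as a double category, to a structured one if and only if:*

1. *$\mathbb D(0,0)$ has abelian type;*
2. *each restriction functor $\mathbb D(a,0)\to\mathbb D(0,0)$ is monadic.*

*It is equivalent to a cocartesian one if and only if, in addition, the unit of $\mathbb D(0,0)$ is initial. That equivalence can be chosen symmetric monoidal.*

The construction in Theorem B is Shulman's, carried out under weaker hypotheses. The new part is the converse, including functors and transformations, with no cartesian assumption on loose arrows. For trivial $F$, Theorem C is a monoidal form of the universal property of spans [DPP]. Theorem D is modelled on characterizations of existential completions [MT]. The cocartesian case of Theorem E is a relative of Moens' theorem [St].

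## 2. Preliminaries

Double categories and double functors are pseudo. We write loose composition in diagrammatic order as $M;N$, and loose identities as $U_a$. The category $\mathbb D_1$ of loose arrows and cells lies over $\mathbb D_0\times\mathbb D_0$. A cell is *globular* if it lies over identities.

From now on, *monoidal* means symmetric monoidal, and monoidal functors are strong. In a monoidal double category, source and target are strict monoidal, $U$ and $;$ are monoidal functors, and the associator and unitors are monoidal transformations. Likewise, the constraints of a monoidal double functor are monoidal transformations. We suppress the associators and unitors of $\otimes$.

### Bifibrations

A **monoidal bifibration** is a strict monoidal functor $\Phi:\mathsf C\to\mathsf B$ that is a fibration and an opfibration, such that $\otimes$ preserves cartesian and cocartesian arrows. Morphisms are monoidal functors over $\mathsf B$ preserving both kinds of arrow. The 2-cells are vertical monoidal transformations. A monoidal functor over $\mathsf B$ that preserves cartesian arrows and is an equivalence on fibres is an equivalence in this 2-category.

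**Lemma 2.1.** *Let $G:\mathsf Z\to\mathsf C$ and $H:\mathsf Z\to\mathsf B$ be monoidal functors, and let $\theta:H\to\Phi G$ be a monoidal transformation. The pointwise cartesian lift $\theta^*G$ has a unique monoidal structure over $H$ making $\theta^*G\to G$ monoidal. If a monoidal transformation $G'\to G$ lies over $\theta\theta'$ with $\theta'$ monoidal, then its factorization $G'\to\theta^*G$ is monoidal. The dual statements hold for cocartesian lifts.*

*Proof.* Both $\theta^*G(z)\otimes\theta^*G(z')$ and $\theta^*G(z\otimes z')$ have cartesian arrows to $G(z\otimes z')$. Hence there is a unique compatible isomorphism between them over the constraint of $H$. The unit is handled in the same way. Each remaining equation holds in $\mathsf B$ and holds after composition with a cartesian arrow, so it holds. ∎

Thus functors and transformations built from $\otimes$, $;$, $U$, and lifts along the structure maps of coproducts are monoidal. We use this without further comment.

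Consider a commutative square
$$\begin{array}{ccc}a&\xrightarrow{\ h\ }&b\\ {\scriptstyle k}\downarrow&&\downarrow{\scriptstyle g}\\ c&\xrightarrow{\ f\ }&d.\end{array}$$
A bifibration satisfies the **Beck–Chevalley condition (BC)** for it if $k_!h^*\to f^*g_!$ is invertible. To restate this, take any commutative square above it whose arrow over $h$ is cartesian and whose arrow over $g$ is cocartesian. BC says that the arrow over $k$ is cocartesian if and only if the arrow over $f$ is cartesian.

### Equipments

A double category is an **equipment** if $\mathbb D_1\to\mathbb D_0\times\mathbb D_0$ is a bifibration. Equivalently, each tight arrow $f$ has a companion $\hat f$ and a conjoint $\check f$. We use two standard facts [S, §§4, 6].

* **(E1)** The restriction of $N$ along $(f,g)$ is $\hat f;N;\check g$, and the pushforward of $M$ is $\check f;M;\hat g$. In particular, if $\alpha$ is cartesian or cocartesian over $(f,1)$, then so is $\alpha;N$.
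* **(E2)** Double functors preserve companions, conjoints, and cartesian and cocartesian cells. In particular $\otimes$ does.

The square above is **exact** if its mate $\check k;\hat h\to\hat f;\check g$ is invertible. Exact squares are closed under pasting and $\otimes$, and double functors preserve them. Squares with two parallel identities are exact. By (E1), a square is exact if and only if every bifibration $\mathbb D(-,z)$ satisfies BC for it. For the "if" direction, take $z=b$ and evaluate at $U_b$.

For $H:\mathsf A\to\mathbb E_0$, let $H^*\mathbb E$ have tight category $\mathsf A$, with loose arrows and cells taken from $\mathbb E$. If $\mathbb E$ is a monoidal equipment and $H$ is monoidal, then $H^*\mathbb E$ is a monoidal equipment: transport tensor products along the constraints of $H$. Monoidal double functors into $\mathbb E$ with tight part $H$ are the same as those into $H^*\mathbb E$ over $\mathsf A$. We may therefore work over a fixed base, and assume its tensor product is strictly associative and unital.

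### The Frobenius law

Let $\mathsf A$ have finite coproducts, with codiagonals $\nabla:b+b\to b$ and initial maps $!:0\to b$. We use two kinds of square.

* An **independent square** has $h=u+1$, $k=1+v$, $f=u+1$ and $g=1+v$.
* A **Frobenius square** has $h=\nabla+1$ and $k=1+\nabla:b+b+b\to b+b$, with $f=g=\nabla$.

Both kinds are pushouts. Up to isomorphism, each kind is closed under transposition.

**Definition 2.2.** A **Frobenius equipment** over $\mathsf A$ is a monoidal equipment with tight category $(\mathsf A,+)$ in which Frobenius squares are exact. Morphisms are monoidal double functors over $\mathsf A$, and 2-cells are globular monoidal double transformations.

A **Frobenius bifibration** is a monoidal bifibration over $(\mathsf A,+)$ satisfying BC for independent squares, and for the sum of any Frobenius square with any object.

Either is called **exact** if $\mathsf A$ has finite colimits and the corresponding condition holds for all pushouts.

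For a Frobenius equipment $\mathbb D$, let $\mathrm{Sys}(\mathbb D)\subseteq\mathbb D_1$ be the full subcategory of loose arrows with target $0$. Its unit is $I=U_0$. The source functor makes it a Frobenius bifibration, since independent squares are tensor products of squares with parallel identities.

In any monoidal bifibration over $(\mathsf A,+)$, define $e_b$ and $\varepsilon_b$ by
$$I\longrightarrow e_b\longleftarrow\varepsilon_b,\tag{1}$$
where the first arrow is cocartesian over $!$ and the second is cartesian over $\nabla$. For $c$ over $a+b$, the arrow $c\to c\otimes e_b$ is cocartesian. It therefore has a unique retraction over $1+\nabla$,
$$m_c:c\otimes e_b\to c,\tag{2}$$
and $m_c$ is also cocartesian.

## 3. Proof of Theorem B

### 3.1 Every Frobenius bifibration occurs

Let $\Phi:\mathsf C\to\mathsf A$ be a Frobenius bifibration. Let $\widetilde{\mathsf C}$ be its pullback along $+:\mathsf A\times\mathsf A\to\mathsf A$. Its objects are triples $(a,b,M)$ with $\Phi M=a+b$, which will be the loose arrows. It is a monoidal bifibration over $\mathsf A\times\mathsf A$, with tensor products transported along the shuffle of summands.

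Put $U_b=\varepsilon_b$. For $M$ over $a+b$ and $N$ over $b+c$, define
$$M\otimes N\longrightarrow T(M,N)\longleftarrow M;N.$$
The first arrow is cocartesian over $1+\nabla+1$. The second is cartesian over the inclusion $a+c\to a+b+c$.

We obtain coherence from the fibres. For $K,K'$ over $z$, let $K\otimes K'\to K\oplus K'$ be cocartesian over $\nabla$. Then $(\mathsf C_z,\oplus,e_z)$ is monoidal, and its constraints are natural in tuples of arrows lying over a common map $z\to z'$ [MV].

Let $M_i$ lie over $a_{i-1}+a_i$ for $1\le i\le n$. A *probe* of this string consists of maps $f_i:a_i\to z$ and arrows $M_i\to K_i$ over $[f_{i-1},f_i]$. A probe of $(M,N)$ induces $T(M,N)\to K_1\oplus K_2$, and hence, naturally, a probe $M;N\to K_1\oplus K_2$.

In the *universal probe*, $z=a_0+\dots+a_n$, the $f_i$ are the injections, and the arrows are cocartesian. Every probe factors uniquely through it.

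**Claim.** For the universal probe and any bracketing, the induced arrow from the composite of the $M_i$ to the sum $T$ of the $K_i$ is cartesian.

This is clear for $n=1$. Otherwise write the composite as $X';X''$, split at $a_j$. By induction, the universal probes of the two substrings give cartesian arrows $X'\to T'$ and $X''\to T''$. Consider the square
$$\begin{array}{ccc}X'\otimes X''&\longrightarrow&T'\otimes T''\\ \downarrow&&\downarrow\\ T(X',X'')&\longrightarrow&T.\end{array}$$
The top arrow is cartesian and the left arrow is cocartesian. The right arrow is cocartesian because both its ends are pushforwards of $M_1\otimes\dots\otimes M_n$. The square in $\mathsf A$ is independent: one direction folds the two copies of $a_j$, and the other adds further summands. By BC the bottom arrow is cartesian, which proves the claim.

By the claim, there is a unique globular isomorphism $(M;N);P\to M;(N;P)$ that the universal probe carries to the associator of $\oplus$. It is natural, and by universality every probe carries it to the associator of $\oplus$. So the two sides of the pentagon agree after composition with the universal probe of four arrows. That arrow is cartesian, so the pentagon commutes.

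For the right unitor, consider the cartesian arrow $M\otimes U_b\to M\otimes e_b$, and the cocartesian arrows $m_M$ and $M\otimes U_b\to T(M,U_b)$. BC for the sum of $a$ with a Frobenius square shows that the induced arrow $T(M,U_b)\to M$ is cartesian. The composite $M;U_b\to M$ is cartesian over an identity, hence invertible.

Extend a probe $M\to K$ by $U_b\to e_b\to e_z$. It carries this unitor to $K\oplus e_z\cong K$, since both are induced by (2). The left unitor is symmetric. The triangle axiom now follows from that of $\oplus$, using the universal probe of $(M,N)$.

We have built a monoidal equipment whose bifibration of systems is $\Phi$. A square in it is exact whenever $\Phi$ satisfies BC for the sum of that square with every object. So it is Frobenius, and it is exact if $\Phi$ is.

### 3.2 Loose arrows are determined by systems

Now let $\mathbb D$ be a Frobenius equipment and $\mathsf C=\mathrm{Sys}(\mathbb D)$. Here $e_b$ is the conjoint of $!$, so $\varepsilon_b$ is the restriction of $U_b$ along $(\nabla,!)$. Let $\eta_b:0\nrightarrow b+b$ be the restriction of $U_b$ along $(!,\nabla)$. There are natural globular isomorphisms
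$$(U_b\otimes\eta_b);(\varepsilon_b\otimes U_b)\cong U_b\cong(\eta_b\otimes U_b);(U_b\otimes\varepsilon_b).\tag{3}$$
To see this, put $k=1+\nabla$ and $h=\nabla+1$. The first composite has a natural cartesian cell to $\check k;\hat h$ over $(1+{!},\,{!}+1)$. Exactness says that the natural cell $\check k;\hat h\to U_b$ over $(\nabla,\nabla)$ is cartesian. Their composite is cartesian and globular, hence invertible. The other isomorphism is symmetric.

For a system $c$ over $a+b$ and a loose arrow $N:b\nrightarrow z$, define $c\bullet N:a\nrightarrow z$ by
$$c\otimes N\longrightarrow\;\cdot\;\longleftarrow c\bullet N.\tag{4}$$
The first cell is cocartesian over $(1+\nabla,1)$. The second is cartesian over $(a\to a+b,\,1)$. By (E1), $c\bullet N\cong(U_a\otimes\eta_b);(c\otimes N)$. Define
$$w(c)=c\bullet U_b,\qquad n(M)=(M\otimes U_b);\varepsilon_b\quad\text{for }M:a\nrightarrow b.$$

**Lemma 3.1.** *The functors $w:\widetilde{\mathsf C}\to\mathbb D_1$ and $n:\mathbb D_1\to\widetilde{\mathsf C}$ are inverse monoidal equivalences over $\mathsf A\times\mathsf A$.*

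*Proof.* Interchange and (3) give natural monoidal isomorphisms
$$wn(M)\cong M;(U_b\otimes\eta_b);(\varepsilon_b\otimes U_b)\cong M,$$
$$nw(c)\cong(U_a\otimes\eta_b\otimes U_b);(U_a\otimes U_b\otimes\varepsilon_b);c\cong c.\qquad∎$$

The next lemma disposes of the remaining coherence conditions. Let $\mathbb D_r$ be the monoidal category of strings of $r$ composable loose arrows, and let $\mathbb E$ be a monoidal equipment over $\mathsf A$.

**Lemma 3.2.** *Let $r\ge2$ and let $P,Q:\mathbb D_r\to\mathbb E_1$ be monoidal functors. Suppose both send $(\alpha,1,\dots,1)$ to a cartesian cell when $\alpha$ is cartesian over some $(f,1)$, and likewise for cocartesian cells. If two globular monoidal transformations $P\to Q$ agree on all strings containing a loose identity, then they are equal.*

*Proof.* Call $M$ *good* if the transformations agree on all strings beginning with $M$. Identities are good. If $M$ is good and $c$ is a system, then $c\otimes M$ is good by monoidality, because
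$$(c\otimes M,M_2,\dots,M_r)\cong(c,U_0,\dots,U_0)\otimes(M,M_2,\dots,M_r).$$
Good arrows are closed under restriction and pushforward along $(f,1)$, by naturality and uniqueness of factorizations through cartesian and cocartesian cells. By (4), every $w(c)$ is good. By Lemma 3.1, every loose arrow is good. ∎

### 3.3 Every morphism of bifibrations extends

Let $\mathbb E$ also be Frobenius, and let $K:\mathrm{Sys}(\mathbb D)\to\mathrm{Sys}(\mathbb E)$ be a morphism. Put $G=w\widetilde Kn:\mathbb D_1\to\mathbb E_1$. This is a morphism of monoidal bifibrations over $\mathsf A\times\mathsf A$. It restricts to $K$ up to isomorphism, since $w$ and $n$ are isomorphic to the identity when $b=0$.

We have $n(U_b)\cong\varepsilon_b$, and $K$ preserves the construction (1). This gives a globular monoidal isomorphism $u_b:U_b\to GU_b$.

Since $G$ preserves the construction (4), there is a canonical isomorphism $Gc\bullet GN\cong G(c\bullet N)$. Combining it with $u$ gives $k_c:w(Gc)\cong G(wc)$.

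Whisker (4) for $w(c)$ by $N$, and use the interchange isomorphism $(c\otimes U_b);N\cong c\otimes N$. By (E1), this gives
$$j_{c,N}:w(c);N\cong c\bullet N.$$
When $N=U_b$, this is the right unitor, because the right unitor is a monoidal transformation.

By Lemma 3.1, there is a unique globular monoidal isomorphism $\gamma_{M,N}:GM;GN\to G(M;N)$ whose value at $M=wc$ is
$$G(wc);GN\xrightarrow{k^{-1};1}w(Gc);GN\xrightarrow{\,j\,}Gc\bullet GN\cong G(c\bullet N)\xrightarrow{Gj^{-1}}G(wc;N).$$
The right unit law holds by the definition of $k$ and the description of $j_{c,U_b}$.

To obtain the left unit law, consider the globular monoidal automorphism
$$l_N:\ GN\cong U;GN\xrightarrow{u;1}GU;GN\xrightarrow{\gamma}G(U;N)\cong GN.$$
The left and right unitors agree on identities, so the right unit law gives $l_{U_b}=1$. Replace $\gamma_{M,N}$ by $\gamma_{M,N}\circ(1;l_N^{-1})$. Both unit laws now hold.

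The associativity axiom equates two globular monoidal transformations
$$(GM;GN);GP\to G(M;(N;P)).$$
By the unit laws, they agree when one of $M,N,P$ is an identity. By Lemma 3.2 they are equal. So $(G,u,\gamma)$ is a monoidal double functor.

### 3.4 Every 2-cell extends uniquely

Let $G,G':\mathbb D\to\mathbb E$ be monoidal double functors over $\mathsf A$. Restricting the unit constraint $u$ of $G$ gives $v_b:\varepsilon_b\cong G\varepsilon_b$. Together with the other constraints, this gives a monoidal isomorphism $\kappa_M:n(GM)\cong G(nM)$. Define $v'$ and $\kappa'$ similarly for $G'$.

A 2-cell $\theta:G\to G'$, with restriction $\theta^0$ to systems, satisfies
$$\kappa'_M\circ n(\theta_M)=\theta^0_{nM}\circ\kappa_M.\tag{5}$$
Since $n$ is an equivalence, $\theta^0$ determines $\theta$.

Conversely, given $\theta^0$, equation (5) defines a globular monoidal transformation $\theta$. Taking $b=0$ shows that it extends $\theta^0$.

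We check compatibility with units. The transformation $\theta^0$ respects the monoidal unit, so the universal properties in (1) give $\theta^0v=v'$. Under $n(U_b)\cong\varepsilon_b$, the unit law gives $\kappa_{U_b}\circ n(u_b)=v_b$, and likewise for $G'$. Hence (5) gives $\theta_{U_b}u_b=u'_b$.

It follows that $\theta\gamma=\gamma'(\theta;\theta)$ on pairs containing an identity. By Lemma 3.2 this holds on all pairs. So $\theta$ is a 2-cell, and Theorem B is proved. ∎

## 4. Decorated cospans

For any functor $p:\mathsf V\to\mathsf A$, let $\mathsf A/p$ be the category of pairs $(i:a\to px,\ x)$. It is fibred over $\mathsf A$ by $(i,x)\mapsto a$. An arrow is cartesian exactly when its $\mathsf V$-component is invertible.

For $p:\int F\to\mathsf A$, the proof of [BCV, Theorems 2.1 and 2.2] shows that $\mathsf A/p$ is a monoidal bifibration satisfying BC for pushouts. The pushforward of $(i,x)$ along $f$ is $(i',g_!x)$, where $gi=i'f$ is a pushout. There $F\mathbb{C}\mathrm{sp}$ is defined by Shulman's construction, so its category of loose arrows is $\widetilde{\mathsf A/p}$. Hence it is an exact Frobenius equipment with systems $\mathsf A/p$.

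**Proof of Theorem C.** The condition on $H$ is necessary because double functors preserve exact squares. If it holds, $H^*\mathbb E$ is an exact Frobenius equipment. Put $\mathsf C=\mathrm{Sys}(H^*\mathbb E)$. By Theorem B it suffices to classify morphisms $\mathsf A/p\to\mathsf C$.

The functor $y:\int F\to\mathsf A/p$ given by $y(x)=(1,x)$ is monoidal and preserves cocartesian arrows. The cartesian arrows $(i,x)\to y(x)$ form a monoidal transformation. By Lemma 2.1, a morphism $\overline K$ is recovered from $K=\overline Ky$ by
$$\overline K(i,x)\cong i^*K(x),\tag{6}$$
and 2-cells between restrictions extend uniquely.

Conversely, for $K$ as in the theorem, (6) defines a monoidal functor over $\mathsf A$ that preserves cartesian arrows. It sends a cocartesian arrow $(i,x)\to(i',g_!x)$ to the left side of the square
$$\begin{array}{ccc}i^*Kx&\longrightarrow&Kx\\ \downarrow&&\downarrow\\ i'^*K(g_!x)&\longrightarrow&K(g_!x).\end{array}$$
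This square lies over a pushout. Its horizontal arrows are cartesian and its right side is cocartesian. By BC, its left side is cocartesian. ∎

**Lemma 4.1.** *For any functor $p$, an object $(i,x)$ of $\mathsf A/p$ is exposed if and only if $i$ is invertible.*

*Proof.* If $i$ is invertible, arrows $(i',x')\to(i,x)$ are just arrows $x'\to x$. So $(i,x)$ is exposed.

Conversely, if $(i,x)$ is exposed, the cartesian arrow $\rho:(i,x)\to(1,x)$ has a retraction $r$. Since $\rho r\rho=\rho$ and $(1,x)$ is exposed, $\rho r=1$. Hence $i$ is invertible. ∎

**Proof of Theorem D.** Lemma 4.1 identifies the exposed systems of $F\mathbb{C}\mathrm{sp}$ with the essential image of $y$. This gives necessity and the final assertion.

For sufficiency, let $\mathsf V\subseteq\mathsf C=\mathrm{Sys}(\mathbb D)$ be the full subcategory of exposed systems. By condition 3, $p:\mathsf V\to\mathsf A$ is a monoidal opfibration. By (6), the inclusion extends to a morphism $\mathsf A/p\to\mathsf C$, which is essentially surjective on fibres by condition 2.

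Vertical arrows $i^*x\to i'^*x'$ correspond to arrows $i^*x\to x'$ over $i'$. Since $x'$ is exposed, these correspond to arrows $h:x\to x'$ with $p(h)i=i'$. So the morphism is also fully faithful on fibres. Now apply Theorem B. ∎

We record two consequences of Theorem C.

**Corollary 4.2.** *$\mathbb{C}\mathrm{sp}(\mathsf{FinSet})$ is the free monoidal equipment on a special Frobenius object. Precisely, let $(x,\mu,\iota)$ be a commutative monoid in the tight category of a monoidal equipment $\mathbb E$. Its classifying functor $\mathsf{FinSet}\to\mathbb E_0$ extends to a monoidal double functor $\mathbb{C}\mathrm{sp}(\mathsf{FinSet})\to\mathbb E$ if and only if the associativity square of $\mu$ is exact and the counit $\check\mu;\hat\mu\to U_x$ is invertible. The extension is unique up to unique isomorphism.*

*Proof.* Apply Theorem C with $F$ trivial. Up to unique isomorphism, the only possible $K$ is $a\mapsto e_a$. The two stated conditions express exactness of two particular pushouts, so it remains to show that they imply exactness of all pushouts.

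Call a function *elementary* if it is a bijection, adds one point, or identifies two points. Elementary functions generate $\mathsf{FinSet}$ and are stable under pushout. So every pushout is a pasting of pushouts of two elementary functions.

Such a square is isomorphic to an independent square unless both functions identify pairs and these pairs meet. If the pairs share one point, it is the sum of a Frobenius square with an object. If they coincide, it is the sum of an object with the square having $h=k=\nabla$ and $f=g=1$. The mate of that square is the counit. ∎

This lifts the theorem of Lack and of Rosebrugh, Sabadini and Walters [L, RSW] to double categories, using their reduction to generating pushouts. See [Ne] for a related $(\infty,2)$-categorical result.

**Corollary 4.3.** *Every exact Frobenius equipment $\mathbb D$ receives a monoidal double functor $F\mathbb{C}\mathrm{sp}\to\mathbb D$ over $\mathsf A$ that has a fully faithful left adjoint on each hom-category.*

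*Proof.* Take $\int F=\mathrm{Sys}(\mathbb D)$ and $K=1$ in Theorem C. On each fibre, $(i,c)\mapsto i^*c$ has the fully faithful left adjoint $c\mapsto(1,c)$. Now use Lemma 3.1. ∎

## 5. Structured cospans

### 5.1 Abelian decorations can be absorbed into the legs

Given $\Gamma:\mathsf Y\to\mathsf{Ab}$, write $hg$ for $\Gamma(h)(g)$. Let $\mathsf X_\Gamma$ have the objects of $\mathsf Y$. Its arrows $y\to y'$ are pairs $(h,g)$ with $h:y\to y'$ and $g\in\Gamma(y')$, composed by
$$(h',g')(h,g)=(h'h,\ g'+h'g).$$
Define $J:\mathsf Y\to\mathsf X_\Gamma$ by $Jh=(h,0)$.

**Proposition 5.1.** *$\mathsf X_\Gamma$ has pushouts, and ${}_J\mathbb{C}\mathrm{sp}(\mathsf X_\Gamma)\simeq\Gamma\mathbb{C}\mathrm{sp}$ over $\mathsf Y$.*

*Proof.* Given a span $(h,g),(h',g')$, let $k,k'$ be the pushout legs of $h,h'$ in $\mathsf Y$. Then $(k,-kg)$ and $(k',-k'g')$ form a cocone. Any cocone $(l,s),(l',s')$ satisfies $s+lg=s'+l'g'$, and factors uniquely through this one by $([l,l'],s+lg)$. So it is a pushout.

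Send the structured cospan with legs $(i,g)$ and $(o,g')$ to the cospan $(i,o)$ decorated by $g'-g$. This is surjective on loose arrows.

A cell to a structured cospan with leg labels $g_1,g_1'$ consists of a map $h$ of the underlying cospans and an element $r$ with
$$r+hg=g_1,\qquad r+hg'=g_1'.$$
Such an $r$ is unique, and exists exactly when $h(g'-g)=g_1'-g_1$. So the assignment is bijective on cells with given boundary.

By the pushout formula, composing cospans with leg labels $(g_1,g_2)$ and $(g_3,g_4)$ gives labels $(g_1-g_2,\ g_4-g_3)$ in the pushout. Their difference is the sum of the two decorations. So composition is preserved, as are identities. Associators and unitors are preserved because cells on both sides are determined by their underlying maps of cospans in $\mathsf Y$. ∎

### 5.2 Symmetry forces abelian groups

Let $\mathsf X$ have pushouts and fix an object $o$. The category $\mathsf Y=o/\mathsf X$ has finite colimits. We write $0$ for the structure arrow of any object of $\mathsf Y$.

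**Lemma 5.2.** *A translation structure at $o$ makes $\Gamma(y)=\mathsf X(o,y)$ a functor $\mathsf Y\to\mathsf{Ab}$. If $\mathsf A$ has an initial object and $L:\mathsf A\to\mathsf X$ sends it to $o$, then*
$${}_L\mathbb{C}\mathrm{sp}(\mathsf X)\simeq L'^*(\Gamma\mathbb{C}\mathrm{sp}).$$

*Proof.* Put $t_g=t_{0,g}$ and $g+g'=t_gg'$. By (T2) and (T3), this operation is commutative with unit $0$, and $t_g$ is invertible. By (T1) and (T2),
$$t_gt_{g'}=t_{g,g+g'}\,t_g=t_{g+g'}.$$
So addition is associative, and inverses exist because $t_g$ is invertible. The $t_g$ commute with each other, so the same equation gives
$$t_{g,g+g'}=t_{g'}.\tag{7}$$
Functoriality of $\Gamma$ follows from (T1).

The assignment $(h,g)\mapsto t_gh$ is a functor $\mathsf X_\Gamma\to\mathsf X$. It is fully faithful, since any $\varphi$ equals $t_gh$ for the unique choice $g=\varphi0$ and $h=t_g^{-1}\varphi$. Its image consists of the objects receiving an arrow from $o$. These are closed under pushouts and include the apexes of all $L$-structured cospans. Its composite with $JL'$ is $L$. Now apply Proposition 5.1. ∎

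**Lemma 5.3.** *Let $\mathsf V$ be the category of cospans $o\to x\leftarrow o$, with composition as its tensor product. Suppose this product has a symmetry $\beta$. Then $\mathsf X$ has a translation structure at $o$ for which $(\mathsf V,\beta)\simeq\int\Gamma$ as symmetric monoidal categories.*

*Proof.* Write $(z;p,q)$ for the cospan with apex $z$ and legs $p,q$. An arrow $M;N\to(z;p,r)$ is a pair $\langle\varphi,\psi\rangle$ with $\varphi:M\to(z;p,q)$ and $\psi:N\to(z;q,r)$, for a unique $q$. Taking $M=(z;p,q)$ and $N=(z;q,r)$, define endomorphisms of $z$ by
$$\langle1,1\rangle\beta=\langle\tau_{pqr},\sigma_{pqr}\rangle.$$
They satisfy
$$\tau_{pqr}\,q=p,\qquad\sigma_{pqr}\,q=r,\qquad\tau_{pqr}\,r=\sigma_{pqr}\,p=:q'.\tag{8}$$
Naturality of $\beta$ gives the general formula
$$\langle\varphi,\psi\rangle\beta=\langle\tau_{pqr}\psi,\ \sigma_{pqr}\varphi\rangle.\tag{9}$$
Taking $\varphi=\psi$ shows that $\sigma$ and $\tau$ commute with all arrows out of $z$, in the sense of (T1).

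Apply the hexagon that moves $(z;q,r)$ past $(z;p,s);(z;s,q)$. With $s'=\tau_{sqr}r$, it reads
$$\langle\tau_{pqr},\sigma_{pqr},\sigma_{pqr}\rangle=\langle\tau_{pss'}\tau_{sqr},\ \sigma_{pss'},\ \sigma_{sqr}\rangle.$$
The third components show that $\sigma_{pqr}$ does not depend on $p$. Call it $t_{q,r}$. The other hexagon likewise shows that $\tau_{pqr}$ does not depend on $r$. Call it $u_{q,p}$. The first components now give $u_{q,p}=u_{s,p}u_{q,s}$.

By (9), the equation $\beta^2=1$ says that
$$u_{q',p}\,t_{q,r}=1,\qquad t_{q',r}\,u_{q,p}=1.$$
Put $p=q$ in the first equation, so that $q'=r$. Put $r=q$ in the second, so that $q'=p$. We find that $u_{q,p}=t_{p,q}^{-1}$ for all $p,q$. The composition law for $u$ then gives (T2), and hence $u_{q,p}=t_{q,p}$. The last equation of (8) is now (T3). So $t$ is a translation structure.

The functor $\int\Gamma\to\mathsf V$ sending $(y,g)$ to $(y;0,g)$ is an isomorphism of categories. With $\iota,\iota'$ the injections into $y+y'$, give it the constraint
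$$\mu=\langle\iota,\ t_g\iota'\rangle:\ (y;0,g);(y';0,g')\longrightarrow(y+y';\,0,\,g+g').$$
This is natural by (T1). Precomposition with $\mu$ sends a pair of pointed maps $(\varphi,\psi)$ to $\langle\varphi,t_{\varphi g}\psi\rangle$. That is a bijection, so $\mu$ is invertible.

The unit axioms are immediate. Both sides of the associativity axiom equal $\langle\iota,t_g\iota',t_{g+g'}\iota''\rangle$. Finally, (9) and (7) give
$$\mu\beta=\langle t_{g,0}t_g\iota',\ t_{g,g+g'}\iota\rangle=\langle\iota',\ t_{g'}\iota\rangle,$$
which is the symmetry axiom. ∎

### 5.3 Proof of Theorem E

Put $\mathsf C=\mathrm{Sys}(\mathbb D)$ and $\mathsf V=\mathsf C_0=\mathbb D(0,0)$. Restriction along the initial maps defines a monoidal functor $Q:\mathsf C\to\mathsf V$. Its restriction $Q_a$ to the fibre $\mathsf C_a$ has the left adjoint $x\mapsto x\otimes e_a$.

We use the following observation.

> $(*)$ A discrete opfibration with a left adjoint is monadic.

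Indeed, a discrete opfibration creates coequalizers, so Beck's theorem applies.

*Necessity.* Suppose $\mathbb D\simeq{}_L\mathbb{C}\mathrm{sp}(\mathsf X)$. By change of base we may identify the tight categories. Put $o=L0$. By Theorem B and §3.1, composition in $\mathsf V$ agrees with $\otimes$, including its constraints. So composition of cospans $o\to x\leftarrow o$ has a symmetry, and $\mathsf V$ has abelian type by Lemma 5.3.

The functor from cospans $La\to x\leftarrow o$ to cospans $o\to x\leftarrow o$ is a discrete opfibration. So $Q_a$ is monadic by $(*)$.

*Sufficiency.* Identify $\mathsf V$ with $\int\Gamma$, and let $\pi:\int\Gamma\to\mathsf Y$ be the projection. Define $L:\mathsf A\to\mathsf Y$ by $La=\pi Qe_a$. It is monoidal, so it preserves finite coproducts. We prove that there is a monoidal equivalence
$$\mathbb D\simeq L^*(\Gamma\mathbb{C}\mathrm{sp}).\tag{10}$$
The right side is structured by Proposition 5.1. It is a Frobenius equipment whose systems form the comma category $L/\pi$, with objects $(a,\ La\to\pi x,\ x)$.

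For a system $c$ over $a$, use (2) to define
$$\ell_c:\ La\to\pi Qc+La\cong\pi Q(c\otimes e_a)\xrightarrow{\pi Qm_c}\pi Qc.$$
This is natural and monoidal. Hence $\Psi(c)=(a,\ell_c,Qc)$ defines a monoidal functor $\Psi:\mathsf C\to L/\pi$ over $\mathsf A$. It preserves cartesian arrows because $Q$ inverts them.

The object $Qe_a$ receives an arrow from the unit, so it is $(La,0)$. Also $\ell_{e_a}=1$. Indeed, the composite $I\otimes e_a\to e_a\otimes e_a\to e_a$ is vertical and commutes with the cocartesian arrow $I\to e_a$, so it is the identity. Thus $\Psi$ preserves the cocartesian arrows $I\to e_a$. Being monoidal, it preserves all the cocartesian arrows $x\to x\otimes e_a$.

So $\Psi_a:\mathsf C_a\to(L/\pi)_a$ commutes with the functors to $\mathsf V$ and preserves the units of their left adjoints. It therefore induces an isomorphism of monads. Both functors to $\mathsf V$ are monadic, the first by hypothesis and the second by $(*)$. Hence each $\Psi_a$ is an equivalence, and Theorem B gives (10).

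Finally, the unit of $\int\Gamma$ is initial exactly when $\Gamma=0$. In that case (10) reads $\mathbb D\simeq{}_L\mathbb{C}\mathrm{sp}(\mathsf Y)$, which is cocartesian. Conversely, in a cocartesian structured double category the loose arrows $0\nrightarrow0$ form the category $\mathsf X$, with $U_0$ initial. ∎

## 6. Proof of Theorem A, and examples

**Proof of part 1.** For $\mathbb D=F\mathbb{C}\mathrm{sp}$ we have $\mathbb D(0,0)=\int F$. The functor $Q_a$ sends $(i:a\to px,\ x)$ to $x$, so it is a discrete opfibration. By $(*)$ it is monadic. Now apply Theorem E.

**Proof of part 2: sufficiency.** Let $R$ be the right adjoint of $L':\mathsf A\to\mathsf Y=L0/\mathsf X$. Since $\mathsf A$ is coreflective in $\mathsf Y$, it has finite colimits, and $L'$ preserves them. By Lemma 5.2, our double category is equivalent to $L'^*(\Gamma\mathbb{C}\mathrm{sp})$. This is an exact Frobenius equipment with systems $L'/\pi\cong\mathsf A/R\pi$.

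By Lemma 4.1, a system $(a,L'a\to y,g)$ is exposed exactly when the transpose $a\to Ry$ is invertible. In particular, every system has a cartesian arrow to an exposed one.

The unit is exposed because $L'$ is fully faithful. Tensor products are pushouts of spans $y\leftarrow L'0\to y'$, and pushforwards are pushouts of spans $y\leftarrow L'a\to L'b$. Since $R$ preserves both and $RL'\cong1$, exposed systems are closed under both operations. Now apply Theorem D.

**Proof of part 2: necessity.** Suppose ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)\simeq F\mathbb{C}\mathrm{sp}$, and identify the tight categories. Then $\mathsf A$ has an initial object. The equivalence identifies cospans $L0\to x\leftarrow L0$ under composition with $(\int F,\otimes)$. Lemma 5.3 gives a translation structure.

Restrict to the objects that receive an arrow from $U_0$. On the structured side these are the cospans with equal legs. They form $\mathsf Y=L0/\mathsf X$, where $U_0$ is initial and composition is the coproduct.

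So we may regard $\mathsf Y$ as a full subcategory of $\int F$, closed under $\otimes$ and pushforward, in which $I$ is initial and $\otimes$ is the coproduct. The restriction of $U_a$ along $(!,!)$ is $L'a$ on the structured side. On the decorated side it is the pushforward of $I$ along $0\to a$ in $\int F$. These are therefore identified, naturally in $a$.

Since $I$ is initial in $\mathsf Y$ and $I\to L'a$ is cocartesian, arrows $L'a\to y$ correspond to arrows $a\to py$. So $R=p|_{\mathsf Y}$ is right adjoint to $L'$ with invertible unit, and $L'$ is fully faithful.

Given a span $y\leftarrow L'a\to y'$, let $q:py+py'\to py+_apy'$ be the canonical epimorphism. Arrows $q_!(y\otimes y')\to z$ correspond to pairs $y\to z$, $y'\to z$ whose images under $p$ agree on $a$. By adjunction, these are the pairs that agree on $L'a$. So $q_!(y\otimes y')$ is the pushout, and $R$ preserves it. ∎

**Corollary 6.1.** *Let $F$ be set-valued, so that each $F(a)$ is a commutative monoid. Then $F\mathbb{C}\mathrm{sp}$ is equivalent to a structured double category if and only if every $F(a)$ is a group. It is equivalent to a cocartesian one if and only if every $F(a)$ is trivial.*

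*Proof.* If the $F(a)$ are groups, use Proposition 5.1. Conversely, suppose $F\mathbb{C}\mathrm{sp}$ is structured. The objects of $\int F$ that receive an arrow from the unit are the $(a,0)$. So the functor $L$ in (10) is an equivalence, and $F\cong\Gamma L$ by Theorem D. The unit of $\int F$ is initial exactly when all decorations are $0$. ∎

**Open dynamical systems.** In [BCV, §6.4], $D(S)$ is the set of polynomial vector fields on $\mathbb R^S$, and the monoid operation is addition. By Corollary 6.1, $D\mathbb{C}\mathrm{sp}$ is not equivalent to a cocartesian structured double category, as those authors expected. Nevertheless it is equivalent to a structured one. The category $\mathsf X_D$ has finite sets as objects, and an arrow $S\to S'$ is a function together with a polynomial vector field on $\mathbb R^{S'}$. The vector field of an open system is the difference of the labels on its two legs.

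**Open Petri nets with rates.** Take the morphisms of [BCV, §6.4], along which rates add. The total rate of a net is nonnegative, additive under $\otimes$, and preserved by every arrow of $\int F$. In a category of abelian type, every object has a tensor inverse up to a zigzag of arrows:
$$(y,g)\otimes(y,-g)\to(y,0)\leftarrow I.$$
A net of positive total rate has no such inverse. So this double category is not equivalent to any structured one.

**Presheaves.** Let $\phi:\mathsf C\to\mathsf D$ be a functor between small categories, and let $L:\widehat{\mathsf C}\to\widehat{\mathsf D}$ be left Kan extension. Its right adjoint preserves all colimits, and $L$ is fully faithful exactly when $\phi$ is. So ${}_L\mathbb{C}\mathrm{sp}(\widehat{\mathsf D})$ is equivalent to a decorated double category *if and only if $\phi$ is fully faithful*. This answers the closing question of [BCV], with equivalence in place of isomorphism.

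**The hypothesis of [BCV] is not necessary, even in the cocartesian case.** Let $\mathsf X$ be the category of finite $G$-sets for a nontrivial finite group $G$, and let $L$ equip a finite set with the trivial action. This functor is fully faithful, and its right adjoint $R$ takes fixed points. A pushout over a trivial $G$-set only glues fixed points, so $R$ preserves it. Hence ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ is decorated, and by Theorem D its opfibration is equivalent to $R$. But $R$ does not preserve the pushout of $1\leftarrow G\to1$. The hypothesis of [BCV, Theorem 4.1] would force it to preserve all finite colimits [BCV, Corollary 4.3].
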